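\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{On the large-dimensional sphericity tests of Wang and Yao:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yao found the null limits of the likelihood ratio statistic and of
John's statistic for sphericity, for real or complex large-dimensional data with
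a finite fourth moment. We give a short proof of both theorems under their
original hypotheses. The data matrix is revealed one row at a time, and each
statistic is expressed through quadratic forms in the new row. The main step is
an exact one-line recursion for the diagonal of the Gram--Schmidt projections.
No resolvent, limiting spectral law or bound on extreme eigenvalues is used, and
the one limit theorem that is needed is proved here from Taylor's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent observations of a centered $p$-dimensional
vector with covariance matrix $\Sigma_p$, and let $S=n^{-1}\sum_iY_iY_i^*$. The
sphericity hypothesis $H_0$ says that $\Sigma_p$ is an unknown positive multiple
of the identity. The likelihood ratio test of Mauchly \cite{Mauchly} and the test
of John \cite{John} reject it for large values of, respectively,
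\[
 \mathcal L_n=p\log\frac{\tr S}{p}-\log\det S
 \qquad\text{and}\qquad
 U=\frac{p\tr S^2}{(\tr S)^2}-1 .
\]
For Gaussian data with $p$ proportional to $n$, the limit of $U$ is due to Ledoit
and Wolf \cite{LW}. Wang and Yao \cite[Theorems 2.1 and 2.2]{WY} obtained the
limits of both statistics assuming only four moments. They start from the central
limit theorem (CLT) for linear spectral statistics of Bai and Silverstein
\cite{BS}, as extended by Pan and Zhou \cite{PZ}, and evaluate its parameters by
contour integration. Most of the difficulty lies in that CLT.

A more direct route to determinants is Girko's method of perpendiculars
\cite{Girko}, which factors a Gram determinant into squared distances. It was
developed for square matrices by Nguyen and Vu \cite{NV} and by Bao, Pan and Zhou
\cite{BPZ}, for nearly square ones by Wang, Han and Pan \cite{WHP}, and for
correlation matrices in \cite{HP,LLXZ}. The closest work to ours is that of
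D\"ornemann \cite{Dor}, who applies it to other likelihood ratio tests in the
proportional regime, for continuous entries with $4+\delta$ moments. Three parts
of this method usually take work.
\begin{enumerate}
\item[(a)] The Gram matrices must be invertible. One assumes a continuous law, as
 in \cite{Dor}, or perturbs the entries and invokes a bound on the least singular
 value, as in \cite{NV,BPZ}.
\item[(b)] The conditional variances involve the diagonal entries of random
 projections. These are estimated, for instance in \cite{BPZ}, through the
 Sherman--Morrison formula and the asymptotics of a regularized resolvent.
\item[(c)] The linear term, the quadratic term and the remainder in the expansion
 of the logarithm are handled by three different arguments.
\end{enumerate}

Our aim is a proof of the two theorems of \cite{WY} that needs neither the
spectral CLT nor these tools. We keep Girko's factorization. Point (a) disappears
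when the Gram--Schmidt process is simply continued through degenerate steps. For
(b), we show that the diagonal of the normalized projection is a martingale up to
an explicit small error; see \eqref{eq:rec}. Concentration of such diagonals is a
known phenomenon \cite{AY}, but we have not seen this derivation of it elsewhere.
For (c), we expand the bounded function $e^{\ii t\varphi}$ instead of the
unbounded function $\varphi$ being summed. This gives one limit theorem that
covers every term.

The same limit theorem gives John's statistic. Martingale proofs for quadratic
statistics of this kind are well established; see Schott \cite{Schott}, Chen,
Zhang and Zhong \cite{CZZ}, and Heiny and Kleemann \cite{HK}. Our version is
short because an exact identity removes the random denominator. Beyond elementary
inequalities, the paper uses only L\'evy's continuity theorem, Slutsky's lemma
and Stirling's formula.

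Section~\ref{sec:main} states the two theorems and deduces each from one variance
estimate. Section~\ref{sec:proofs} proves these two estimates, and
Section~\ref{sec:end} comments on the argument. The limit theorem is proved in
the Appendix.

\section{Large-dimensional corrections}\label{sec:main}

The model of \cite{WY} is $(Y_1,\dots,Y_n)=\Sigma_p^{1/2}X$, where the entries of
the $p\times n$ matrix $X$ are independent copies of a variable $x$ with
\begin{equation}\label{eq:hyp}
 \E x=0,\qquad \E|x|^2=1,\qquad \E|x|^4<\infty .
\end{equation}
Either $x$ is real, and $\kappa=2$, or $x$ is complex with $\E x^2=0$, and
$\kappa=1$. Put
\[
 \beta=\E|x|^4-1-\kappa,\qquad \nu=\kappa+\beta=\Var(|x|^2)\ge0 .
\]
Both statistics are scale invariant, so under $H_0$ we take $S=XX^*/n$. We set
$\mathcal L_n=+\infty$ if $\det S=0$, and $U=+\infty$ if $S=0$. The proofs show
that the relevant event has probability tending to zero.

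\begin{remark}
In \cite{WY} the condition $\E x^2=0$ for complex data is stated in Theorem A.1,
on which both results rest. It cannot be omitted: multiplying real data by $\ii$
leaves $S$ unchanged, but would halve the variances below.
\end{remark}

Let $z_1^*,\dots,z_p^*$ be the rows of $X$, so that $S(j,k)=z_j^*z_k/n$. Write
$\E_k$ for integration over $z_k$ with the other rows fixed. The centered diagonal
entries of $S$ and their average are
\begin{equation}\label{eq:eta}
 \eta_k=\frac{\|z_k\|^2}{n}-1,\qquad
 \bar\eta=\frac1p\sum_{k}\eta_k=\frac{\tr S}{p}-1,\qquad
 \E\eta_k^2=\frac\nu n,\qquad \E\bar\eta^2=\frac{\nu}{np}.
\end{equation}
The index $k$ runs from $1$ to $p$, and $i$ from $1$ to $n$. Constants $C$ depend
only on the law of $x$ and, for the likelihood ratio, on $\lim p/n$. Convergence
to $N(c,0)$ means convergence in probability to $c$.

Both proofs use the following statement, established in the Appendix. The
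matrices $A_k$ and the numbers $v_k$ in it may depend on $(p,n)$.

\begin{proposition}\label{prop}
Let $A_k$ be an $n\times n$ Hermitian matrix, real if the data are real, that is a
measurable function of $z_1,\dots,z_{k-1}$. Put $Z_k=z_k^*A_kz_k-\tr A_k$. Then
$\E_kZ_k=0$ and
\begin{equation}\label{eq:var}
 \sigma_k^2:=\E_kZ_k^2=\kappa\tr A_k^2+\beta\sum_iA_k(i,i)^2\le C\tr A_k^2 .
\end{equation}
Suppose that, for some nonrandom numbers $v_k\ge0$,
\begin{equation}\label{eq:cond}
 \max_kv_k\to0,\qquad \sum_kv_k\to v<\infty,\qquad
 \sum_k\E|\sigma_k^2-v_k|\to0 .
\end{equation}
Then, for every Borel function $\varphi:\mathbb R\to\mathbb R$ that is $C^3$ near
$0$ and has $\varphi(0)=0$,
\begin{equation}\label{eq:clt}
 \sum_k\varphi(Z_k)\Longrightarrow
 N\big(\tfrac12\varphi''(0)\,v,\ \varphi'(0)^2\,v\big).
\end{equation}
\end{proposition}

\subsection{The corrected likelihood ratio test (CLRT)}

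\begin{theorem}[Wang and Yao]\label{thm:lrt}
Under \eqref{eq:hyp} and $H_0$, if $n\to\infty$ and $p/n\to y\in(0,1)$, then
\[
 \mathcal L_n+(p-n)\log\Big(1-\frac pn\Big)-p\Longrightarrow
 N\Big(-\frac{\kappa-1}{2}\log(1-y)+\frac{\beta y}{2},\
 -\kappa\log(1-y)-\kappa y\Big).
\]
\end{theorem}

Take $n$ so large that $p/n\le(1+y)/2$. Define orthonormal vectors
$u_1,\dots,u_p$ recursively. Given $u_1,\dots,u_{k-1}$, let
\[
 Q_k=I-\sum_{j<k}u_ju_j^*,\qquad m_k=\tr Q_k=n-k+1\ge n/C .
\]
Let $u_k$ be the unit vector in the direction of $Q_kz_k$. If $Q_kz_k=0$, use the
direction of the first nonzero column of $Q_k$ instead. Then $Q_k$ is always an
orthogonal projection of rank $m_k$, determined by $z_1,\dots,z_{k-1}$, and
$Q_kz_k=\|Q_kz_k\|u_k$ always holds. Hence $(z_1,\dots,z_p)$ is
$(u_1,\dots,u_p)$ times an upper triangular matrix with diagonal entries
$\|Q_kz_k\|$, and
\begin{equation}\label{eq:det}
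 \det S=\prod_k\frac{m_k}{n}(1+\xi_k),\qquad
 \xi_k=\frac{z_k^*Q_kz_k}{m_k}-1 .
\end{equation}
All we need to know about $Q_k$ is that its diagonal is nearly constant.

\begin{lemma}\label{lem:diag}
Let $a_k(i)=Q_k(i,i)/m_k-1/n$ and $\delta_k=\sum_ia_k(i)^2$. Then
$\sum_k\E\delta_k\le Cn^{-1/2}$.
\end{lemma}

\noindent See Section~\ref{ssec:diag} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:lrt}]
The variables $\xi_k$ and $\eta_k-\xi_k$ are the forms $Z_k$ of
Proposition~\ref{prop} for the matrices $Q_k/m_k$ and $I/n-Q_k/m_k$. Since
$Q_k^2=Q_k$ and $\sum_ia_k(i)=0$, formula \eqref{eq:var} gives
\[
 \E_k\xi_k^2=\Big(\frac{\kappa}{m_k}+\frac\beta n\Big)+\beta\delta_k,\qquad
 \E_k(\eta_k-\xi_k)^2=\Big(\frac\kappa{m_k}-\frac\kappa n\Big)+\beta\delta_k .
\]
In each case take the term in parentheses as $v_k$; it lies in $[0,C/n]$. We have
$\sum_k1/m_k\to\tau:=-\log(1-y)$. By Lemma~\ref{lem:diag}, condition
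\eqref{eq:cond} therefore holds, with $v=\kappa\tau+\beta y$ and
$v=\kappa(\tau-y)$ respectively.

Let $h(s)=s-\log(1+s)$ for $s>-1$, and $h(s)=0$ otherwise, so that $h'(0)=0$ and
$h''(0)=1$. Taking $\varphi(s)=s^4$, $h(s)$ and $s$ in \eqref{eq:clt}, we get
\begin{equation}\label{eq:three}
 \sum_k\xi_k^4\Longrightarrow0,\qquad
 \sum_kh(\xi_k)\Longrightarrow\frac{\kappa\tau+\beta y}{2},\qquad
 \sum_k(\eta_k-\xi_k)\Longrightarrow N\big(0,\kappa(\tau-y)\big).
\end{equation}
By the first limit, all the $\xi_k$ exceed $-1$ with probability tending to one.
On that event $\det S>0$, and \eqref{eq:det} gives
\[
 \mathcal L_n=-\sum_k\log\frac{m_k}{n}+\sum_k(\eta_k-\xi_k)
 +\sum_kh(\xi_k)-p\,h(\bar\eta).
\]
The last term tends to $0$ in probability, because $\E[p\bar\eta^2]=\nu/n$. By
Stirling's formula,
\[
 -\sum_k\log\frac{m_k}{n}=\log\frac{n^p\,(n-p)!}{n!}
 =(n-p)\log\Big(1-\frac pn\Big)+p-\frac\tau2+o(1).
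\]
By \eqref{eq:three} and Slutsky's lemma, the statistic in the theorem converges to
the normal law with mean $\{(\kappa-1)\tau+\beta y\}/2$ and variance
$\kappa(\tau-y)$.
\end{proof}

\subsection{The corrected John's test (CJ)}

\begin{theorem}\label{thm:john}
Under \eqref{eq:hyp} and $H_0$, if $p\to\infty$ and $n\to\infty$, then
\[
 nU-p\Longrightarrow N(\kappa+\beta-1,\ 2\kappa).
\]
\end{theorem}

Wang and Yao assume that $p/n\to y\in(0,\infty)$, and Li and Yao \cite{LY} treat
$p/n\to\infty$. The proof below makes no use of the ratio.

Introduce the independent, identically distributed Hermitian matrices $G_j$ and
their scaled partial sums:
\[
 G_j=z_jz_j^*-\frac{\|z_j\|^2}{n}I,\qquad B_k=\frac{2}{np}\sum_{j<k}G_j .
\]
Note that $\E G_j=0$ and $\tr G_j=0$.

\begin{lemma}\label{lem:john}
For all $p$ and $n$,
\[
 \sum_k\E\sum_iB_k(i,i)^2\le\frac{4\nu}{n},\qquad
 \sum_k\E\Big|\tr B_k^2-\frac{4(k-1)}{p^2}\Big|\le\frac{C}{\sqrt n}.
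\]
\end{lemma}

\noindent See Section~\ref{ssec:john} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:john}]
Let $M=\sum_kz_k^*B_kz_k$. As $z_k^*G_jz_k=n^2|S(j,k)|^2-nS(j,j)S(k,k)$,
\[
 M=\frac1p\sum_{j\ne k}\big\{n|S(j,k)|^2-S(j,j)S(k,k)\big\}
 =\frac np\tr S^2-\frac{(\tr S)^2}{p}-\frac{n-1}{p}\sum_k(1+\eta_k)^2 .
\]
Substitute $\tr S=p(1+\bar\eta)$, $\tr S^2=p(1+\bar\eta)^2(U+1)$ and
$\sum_k(1+\eta_k)^2=p(1+\bar\eta)^2+\sum_k\eta_k^2-p\bar\eta^2$. Whenever
$S\neq0$, this yields the identity
\begin{equation}\label{eq:john}
 (1+\bar\eta)^2\,(nU-p+1)=M+\frac{n-1}{p}\sum_k\eta_k^2-(n-1)\bar\eta^2 .
\end{equation}
We apply Proposition~\ref{prop} twice. For $A_k=B_k$, Lemma~\ref{lem:john} and
\eqref{eq:var} give \eqref{eq:cond} with $v_k=4\kappa(k-1)/p^2$ and $v=2\kappa$.
Thus $M\Longrightarrow N(0,2\kappa)$. For $A_k=I/\sqrt{np}$ we have
$Z_k=\sqrt{n/p}\,\eta_k$ and $\sigma_k^2=\nu/p$. Taking $v_k=\nu/p$ and
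$\varphi(s)=s^2$ gives $(n/p)\sum_k\eta_k^2\to\nu$ in probability.

Finally, $n\bar\eta^2\to0$ in probability by \eqref{eq:eta}. In particular
$S\ne0$ with probability tending to one. Now \eqref{eq:john} and Slutsky's lemma
give $nU-p+1\Longrightarrow N(\nu,2\kappa)$.
\end{proof}

\section{Additional proofs}\label{sec:proofs}

Of Proposition~\ref{prop}, this section uses only the mean and the variance bound
\eqref{eq:var}.

\subsection{Proof of Lemma~\ref{lem:diag}}\label{ssec:diag}

Let $q$ be the $i$th column of $Q_k$, so that $\|q\|^2=Q_k(i,i)\le1$, and put
\[
 D_k(i)=\frac{|q^*z_k|^2-Q_k(i,i)}{m_k}.
\]
This is the centered quadratic form with matrix $qq^*/m_k$. By \eqref{eq:var},
\begin{equation}\label{eq:D}
 \E_kD_k(i)=0,\qquad \E D_k(i)^2\le Cn^{-2},\qquad\text{and also}\qquad
 \E\xi_k^2\le Cn^{-1}.
\end{equation}
The number $q^*z_k$ is the $i$th coordinate of $Q_kz_k=\|Q_kz_k\|u_k$. Hence
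$(1+\xi_k)|u_k(i)|^2=Q_k(i,i)/m_k+D_k(i)$, and for $k<p$,
\[
 Q_{k+1}(i,i)=Q_k(i,i)-|u_k(i)|^2
 =\frac{m_k-1}{m_k}\,Q_k(i,i)-D_k(i)+\xi_k|u_k(i)|^2 .
\]
Dividing by $m_{k+1}=m_k-1$, we obtain
\begin{equation}\label{eq:rec}
 a_{k+1}(i)=a_k(i)-\frac{D_k(i)}{m_{k+1}}+\frac{\xi_k\,|u_k(i)|^2}{m_{k+1}},
 \qquad a_1(i)=0 .
\end{equation}
Sum this recursion. For fixed $i$ the $D_j(i)$ are martingale differences, so they
are orthogonal. For the last term use $\sum_i|u_j(i)|^2=1$. With \eqref{eq:D},
\[
 \E\sum_i|a_k(i)|
 \le\sum_i\Big(\sum_{j<k}\frac{\E D_j(i)^2}{m_{j+1}^2}\Big)^{1/2}
 +\sum_{j<k}\frac{\E|\xi_j|}{m_{j+1}}
 \le Cn\cdot n^{-3/2}+Cn\cdot n^{-3/2}.
\]
Since $|a_k(i)|\le1/m_k\le C/n$, it follows that $\E\delta_k\le Cn^{-3/2}$.
Summing over $k$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:john}}\label{ssec:john}

The diagonal of $G_1$ consists of the numbers $|z_1(i)|^2$ minus their average.
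Therefore $\E\sum_iG_1(i,i)^2\le\E\sum_i(|z_1(i)|^2-1)^2=n\nu$. The $G_j$ are
independent and centered, so
\[
 \E\sum_iB_k(i,i)^2\le\frac{4(k-1)\,n\nu}{(np)^2}\le\frac{4\nu}{np}.
\]
This gives the first bound.

Next, $\tr G_j^2=n(n-1)(1+\eta_j)^2$, so $\E|\tr G_j^2-n^2|\le Cn^{3/2}$ by
\eqref{eq:eta}. For $j<l$, the variable
\[
 T_{jl}=\tr G_jG_l=z_l^*G_jz_l=z_j^*G_lz_j
\]
satisfies $\E_jT_{jl}=\E_lT_{jl}=0$, and
$\E T_{jl}^2\le C\,\E\tr G_j^2\le Cn^2$ by \eqref{eq:var}. Two distinct pairs
$j<l$ and $j'<l'$ have an index that occurs only once. Integrating over that row
first shows that $\E T_{jl}T_{j'l'}=0$. Consequently
\[
 \E\Big|\tr\Big(\sum_{j<k}G_j\Big)^2-(k-1)n^2\Big|
 \le\sum_{j<k}\E|\tr G_j^2-n^2|+2\Big(\sum_{j<l<k}\E T_{jl}^2\Big)^{1/2}
 \le Cpn^{3/2}.
\]
Multiplying by $4/(np)^2$ and summing over $k$ gives the second bound. \qed

\section{Concluding remarks}\label{sec:end}

The proof accounts for three features of the limits found in \cite{WY}.
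\begin{enumerate}
\item[(a)] Neither limiting variance depends on $\beta$. In \eqref{eq:var},
 $\beta$ multiplies only the diagonal. The matrices $I/n-Q_k/m_k$ and $B_k$, which
 carry the fluctuations, have negligible diagonals.
\item[(b)] Both limiting means depend on $\beta$. It enters through the
 second-order sums $\sum_kh(\xi_k)$ and $(n/p)\sum_k\eta_k^2$, which converge to
 constants.
\item[(c)] John's statistic is insensitive to $p/n$ because its variances
 $v_k=4\kappa(k-1)/p^2$ do not involve $n$. For the likelihood ratio they involve
 the remaining dimension $m_k$, which produces the term $\log(1-y)$.
\end{enumerate}
Discrete entries, including the case $|x|=1$ where $\nu=0$, need no separate
treatment. The supplementary results of \cite{WY} on spiked alternatives and on an
unknown mean are not revisited here.

\appendix
\section{A CLT for functions of quadratic forms with general fourth moments}

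We prove Proposition~\ref{prop}. The techniques are classical. The separation of
the diagonal, with a fourth-moment bound for the rest, is used in \cite{BPZ}.
Inequality \eqref{eq:burk} is an elementary form of Burkholder's inequality.
Step~3 is the usual telescoping proof of the martingale CLT; see \cite{HH} for
that theorem and its history.

In Steps 1 and 2 we fix $z_1,\dots,z_{k-1}$, drop the index $k$, and write
$x_1,\dots,x_n$ for the coordinates of $z_k$.

\medskip\noindent\emph{Step 1: the variance.} Write
\[
 Z=\sum_iA(i,i)(|x_i|^2-1)+W,\qquad
 W=\sum_{i<j}2\re\big\{A(i,j)\bar x_ix_j\big\}.
\]
All the summands are centered. They are pairwise orthogonal, since for any two of
them some $x_i$ occurs in only one, and that one has mean zero in $x_i$. A summand
of $W$ has variance $2\kappa|A(i,j)|^2$; in the complex case this uses $\E x^2=0$.
Thus
\begin{equation}\label{eq:split}
 \sigma^2=\nu\sum_iA(i,i)^2+\kappa\sum_{i\ne j}|A(i,j)|^2,
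\end{equation}
which is \eqref{eq:var}.

\medskip\noindent\emph{Step 2: a Lindeberg bound.} Let $\psi(s)=\min(s^2,|s|^3)$.
We claim that for every $\eps>0$ there is a constant $C_\eps$, independent of $A$
and $n$, such that
\begin{equation}\label{eq:lind}
 \E\psi(Z)\le\eps\sigma^2+C_\eps\sigma^3 .
\end{equation}
Write $\|\cdot\|_4$ for the $L^4$ norm of a random variable. If $R,\Delta$ are real
with $\E(\Delta\mid R)=0$, $\|R\|_4=r$ and $\|\Delta\|_4=d$, then H\"older's
inequality gives
\[
 \E(R+\Delta)^4\le r^4+6r^2d^2+4rd^3+d^4\le(r^2+4d^2)^2 .
\]
By induction, applied to real and imaginary parts, any complex martingale
differences satisfy
\begin{equation}\label{eq:burk}
 \Big\|\sum_j\Delta_j\Big\|_4^2\le8\sum_j\|\Delta_j\|_4^2 .
\end{equation}
Apply this to $W=\sum_j2\re\{x_j\sum_{i<j}A(i,j)\bar x_i\}$, and then to each inner
sum, which is independent of $x_j$. We obtain
$\|W\|_4^2\le C\sum_{i<j}|A(i,j)|^2\le C\sigma^2$.

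Choose a bounded real function $b$ with $\E b(x_1)=0$ and
$\E\{|x_1|^2-1-b(x_1)\}^2\le\eps\nu/4$, taking $b=0$ if $\nu=0$. Put
$Z'=W+\sum_iA(i,i)b(x_i)$ and $Z''=Z-Z'$. By \eqref{eq:burk} and \eqref{eq:split},
\[
 \|Z'\|_4\le C'_\eps\,\sigma,\qquad \E(Z'')^2\le\eps\sigma^2/4 .
\]
Since $|Z|\le2\max(|Z'|,|Z''|)$, we have $\psi(Z)\le8|Z'|^3+4(Z'')^2$, and
\eqref{eq:lind} follows.

\medskip\noindent\emph{Step 3: characteristic functions.} Assume \eqref{eq:cond}.
If $\sigma_k^2\le2v_k$, use \eqref{eq:lind}. Otherwise use
$\E_k\psi(Z_k)\le\sigma_k^2\le2|\sigma_k^2-v_k|$. In either case,
\[
 \E_k\psi(Z_k)\le2\eps v_k+C_\eps(2v_k)^{3/2}+2|\sigma_k^2-v_k| .
\]
As $\eps$ is arbitrary, \eqref{eq:cond} implies
\begin{equation}\label{eq:psi}
 \sum_k\E\psi(Z_k)\to0 .
\end{equation}

Fix $t\in\mathbb R$, and set
\[
 g(s)=e^{\ii t\varphi(s)},\qquad
 \lambda=\tfrac12g''(0)=\tfrac12\big\{\ii t\varphi''(0)-t^2\varphi'(0)^2\big\}.
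\]
There is a constant $K=K(t,\varphi)$ such that
\[
 |g(s)-1-g'(0)s-\lambda s^2|\le K\psi(s)\qquad\text{for all } s\in\mathbb R .
\]
Near $0$ this is Taylor's formula, and away from $0$ it holds because $|g|=1$.
Since $\re\lambda\le0$, we also have $|e^{\lambda v_k}|\le1$ and
$|e^{\lambda v_k}-1-\lambda v_k|\le|\lambda|^2v_k^2$. Using $\E_kZ_k=0$, we get
\[
 \rho_k:=\E\big|\E_kg(Z_k)-e^{\lambda v_k}\big|
 \le K\,\E\psi(Z_k)+|\lambda|\,\E|\sigma_k^2-v_k|+|\lambda|^2v_k^2 .
\]
Thus $\sum_k\rho_k\to0$, by \eqref{eq:cond} and \eqref{eq:psi}.

Let $f_k=\E\prod_{j\le k}g(Z_j)$, with $f_0=1$. The factors with $j<k$ have modulus
one and do not depend on $z_k$, so $|f_k-e^{\lambda v_k}f_{k-1}|\le\rho_k$. By
induction,
\[
 \Big|f_p-\exp\Big(\lambda\sum_kv_k\Big)\Big|\le\sum_k\rho_k\to0 .
\]
Hence $\E\exp\{\ii t\sum_k\varphi(Z_k)\}=f_p\to e^{\lambda v}$. This is the
characteristic function at $t$ of the normal law in \eqref{eq:clt}, and L\'evy's
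continuity theorem finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AY} S. Anatolyev and P. Yaskov. Asymptotics of diagonal elements of
projection matrices under many instruments/regressors. \emph{Econometric Theory}
\textbf{33} (2017), 717--738.

\bibitem{BS} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of
large-dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{32}
(2004), 553--605.

\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. The logarithmic law of random
determinant. \emph{Bernoulli} \textbf{21} (2015), 1600--1628.

\bibitem{CZZ} S. X. Chen, L.-X. Zhang and P.-S. Zhong. Tests for high-dimensional
covariance matrices. \emph{J. Amer. Statist. Assoc.} \textbf{105} (2010), 810--819.

\bibitem{Dor} N. D\"ornemann. Likelihood ratio tests under model misspecification
in high dimensions. \emph{J. Multivariate Anal.} \textbf{193} (2023).
arXiv:2203.05423.

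\bibitem{Girko} V. L. Girko. A refinement of the central limit theorem for random
determinants. \emph{Theory Probab. Appl.} \textbf{42} (1998), 121--129.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its
Application}. Academic Press, 1980.

\bibitem{HK} J. Heiny and C. Kleemann. Asymptotic independence of point process and
Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.

\bibitem{HP} J. Heiny and N. Parolya. Log determinant of large correlation matrices
under infinite fourth moment. arXiv:2112.15388.

\bibitem{John} S. John. Some optimal multivariate tests. \emph{Biometrika}
\textbf{58} (1971), 123--127.

\bibitem{LW} O. Ledoit and M. Wolf. Some hypothesis tests for the covariance matrix
when the dimension is large compared to the sample size. \emph{Ann. Statist.}
\textbf{30} (2002), 1081--1102.

\bibitem{LLXZ} Y. Li, Z. Liu, J. Xie and W. Zhou. The logarithmic law of sample
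correlation matrices. arXiv:2603.19800.

\bibitem{LY} Z. Li and J. Yao. Testing the sphericity of a covariance matrix when
the dimension is much larger than the sample size. \emph{Electron. J. Stat.}
\textbf{10} (2016). arXiv:1508.02498.

\bibitem{Mauchly} J. W. Mauchly. Significance test for sphericity of a normal
$n$-variate distribution. \emph{Ann. Math. Statist.} \textbf{11} (1940), 204--209.

\bibitem{NV} H. H. Nguyen and V. Vu. Random matrices: law of the determinant.
\emph{Ann. Probab.} \textbf{42} (2014), 146--167.

\bibitem{PZ} G. M. Pan and W. Zhou. Central limit theorem for
signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl.
Probab.} \textbf{18} (2008), 1232--1270.

\bibitem{Schott} J. R. Schott. Testing for complete independence in high
dimensions. \emph{Biometrika} \textbf{92} (2005), 951--956.

\bibitem{WY} Q. Wang and J. Yao. On the sphericity test with large-dimensional
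observations. \emph{Electron. J. Stat.} \textbf{7} (2013), 2164--2192.
arXiv:1303.4035.

\bibitem{WHP} X. Wang, X. Han and G. Pan. The logarithmic law of sample covariance
matrices near singularity. \emph{Bernoulli} \textbf{24} (2018), 80--114.

\end{thebibliography}

\end{document}
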